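\documentclass{amsart}
\usepackage{amssymb}

\title{The product modulo sum in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\keywords{Barratt--Milnor sphere, Menger compactum, singular homology, algebraically compact group}
\subjclass[2020]{Primary 55N10, 55Q52; Secondary 55Q07, 20K25, 54F45}

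\begin{abstract}
We determine all singular homology groups of the Barratt--Milnor shrinking wedge of $n$-spheres, $n\geq 2$, and of the $n$-dimensional Menger compactum. More generally, let $X$ be an $n$-dimensional compact metric space which is $(n-1)$-connected and locally $(n-1)$-connected. Unless $X$ is weakly equivalent to a finite wedge of $n$-spheres, its homology does not depend on $X$. Above degree $n$ it is $\prod_\omega\Z/\bigoplus_\omega\Z$ in the degrees congruent to $1$ modulo $n-1$, and zero in all others. We also show that every homotopy group of $X$ embeds in the corresponding \v{C}ech homotopy group.
\end{abstract}

\maketitle

\section{Introduction}

Barratt and Milnor showed in 1962 that a compact metric space can have singular homology above its dimension \cite{BM}. Their space $\E_n$ is the union of a sequence of $n$-spheres which meet in one point and whose diameters tend to zero. For $n\geq2$ they proved that $H_q(\E_n;\Q)$ is uncountable whenever $q>1$ and $q\equiv1\pmod{n-1}$. Their argument exhibits nonzero classes, but it does not identify the groups. We compute these groups, and we find the same answer for a large class of spaces.

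In dimension one such questions are handled with infinite words, since $\pi_1(\E_1)$ is the topologist's product of infinite cyclic groups. A one-dimensional Peano continuum is aspherical \cite{CF1}, and its fundamental group is locally free \cite{CF2} and embeds in the \v{C}ech fundamental group \cite{EK1}. Natural quotients of groups of infinite words remember very little. Corson proved that the topologist's product modulo finite words is the same group for all sequences of nontrivial, involution-free groups of size at most $2^{\aleph_0}$ \cite{Co}. Eda proved that the first homology of a one-dimensional Peano continuum is either free of finite rank or isomorphic to $\Z^\omega\oplus\PS$ \cite{E}, where
$$\PS=\prod_{j\in\omega}\Z\Big/\bigoplus_{j\in\omega}\Z$$
is the abelian product modulo sum. Here is the counterpart in every higher dimension.

\begin{maintheorem}
Let $n\geq2$, and let $X$ be a compact metric space of dimension at most $n$ which is $(n-1)$-connected and locally $(n-1)$-connected.
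\begin{enumerate}
\item Either $X$ is weakly homotopy equivalent to a finite wedge of $n$-spheres, or for all $q>0$
$$H_q(X;\Z)\cong\begin{cases}\Z^\omega&\text{if }q=n,\\ \PS&\text{if }q=\ell(n-1)+1\text{ with }\ell\geq2,\\ 0&\text{otherwise.}\end{cases}$$
\item For every $m$, the homomorphism from $\pi_m(X)$ to the \v{C}ech homotopy group $\check\pi_m(X)$ is injective.
\item Every map from a finite CW complex to $X$ factors, up to homotopy, through a finite wedge of spheres of dimensions at least $2$.
\end{enumerate}
\end{maintheorem}

The second alternative in (1) holds for $\E_n$, which satisfies the hypotheses by \cite{EK2}. Thus the subset $\E_2$ of $\mathbb{R}^3$ has $H_q(\E_2)\cong\PS$ for every $q\geq3$. It also holds for the universal Menger compactum $\mu^n$ \cite{Be}. Statement (3) is the analogue of local freeness. Local $(n-1)$-connectedness cannot be weakened to local connectedness: there is a simply connected two-dimensional Peano continuum of trivial shape which is not aspherical \cite{EKR}, and (2) fails for it.

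For $\E_n$ we obtain more precise information on homotopy groups. Let $\iota_j\in\pi_n(\E_n)$ be the class of the $j$th sphere. Hilton's theorem \cite{Hi} gives
\begin{equation}\label{cech}
\check\pi_m(\E_n)=\varprojlim_k\pi_m\Big(\bigvee_{j\leq k}S^n\Big)\cong\prod_{\ell\geq1}\pi_m(S^{\ell(n-1)+1})^\omega,
\end{equation}
with one factor for each basic Whitehead product in the $\iota_j$; see \cite{Br1}.

\begin{corollary}\label{earring}
For $n\geq2$ the group $\pi_m(\E_n)$ embeds in \eqref{cech}, and the following hold.
\begin{enumerate}
\item Every element is built from the $\iota_j$ by finitely many rounds of Whitehead products, compositions with maps between spheres, and finite or infinite sums.
\item The embedding is onto if $m<3n-2$. In particular $\pi_{2n-1}(\E_n)\cong\pi_{2n-1}(S^n)^\omega\oplus\Z^\omega$ and $\pi_3(\E_2)\cong\Z^\omega$.
\item The torsion subgroup of $\pi_m(\E_n)$ is a direct summand isomorphic to $G^\omega$, where $G$ is the torsion subgroup of $\bigoplus_{\ell\geq1}\pi_m(S^{\ell(n-1)+1})$. It is the whole group unless $m\equiv1\pmod{n-1}$.
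\end{enumerate}
\end{corollary}

The bound in (2) is sharp (Example \ref{notonto}).

The closest earlier results are these. Eda and Kawamura proved that $\pi_n(\E_n)\cong\Z^\omega$ \cite{EK2}, and Kawamura studied $\pi_{n+1}(\E_n)$ \cite{K}. Brazas showed that the map to \eqref{cech} is a split surjection for $m\leq2n-1$ \cite{Br1}. He also analyzed infinite sums of Whitehead products, which led him to a conjecture on the isomorphism type of $\pi_{2n-1}(\E_n)$ \cite{Br2}; Corollary \ref{earring} determines that type. As far as we know, none of the groups $H_q(\E_n)$ with $q>n$ that Barratt and Milnor showed to be nonzero had been identified.

The proof takes place in the loop space. We show that any map $f$ from a finite complex to $\Omega X$ can be \emph{recovered} from its image in $\Omega W$, for some map from $X$ to a finite wedge $W$ of $n$-spheres. The recovering map $\Omega W\to\Omega X$ need not be multiplicative, and this leaves room for the Barratt--Milnor classes. To construct it we cut the space into overlapping halves. Then $f$ is a product of maps into the pieces and an error term, and the error term is governed by complexes of smaller dimension. Repeated cutting expresses $f$ as an infinite word in the error terms. A chain condition shows that finitely many letters of this word determine the rest.

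Section \ref{nobeling} describes the universal space in which the cutting is done. Section \ref{recoverable} defines recoverability and derives its homological consequences. Sections \ref{easy} and \ref{tree} prove recoverability, and Section \ref{conclusion} deduces the stated results. A general fact about wedges of spheres is proved in the Appendix.

\section{The N\"obeling space}\label{nobeling}

Fix $n\geq2$ and give $\mathbb{R}^{2n+1}$ the maximum metric. Homology is singular, with integer coefficients unless others are shown. A point counts as a finite wedge of spheres.

\begin{definition}
A \emph{box} is a set $R=\prod_{i=1}^{2n+1}[a_i,b_i]$ with $a_i<b_i$ irrational. Let $\nu(R)$ be the set of points of $R$ having at most $n$ rational coordinates. For $k\in\omega$ put $Q_k=\frac1{k!}\Z$, and let $\nu_k(R)$ be the set of points of $R$ having at most $n$ coordinates in $Q_k$.
\end{definition}

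The sets $\nu_k(R)$ are open in $R$ and decrease to $\nu(R)$. We write $p_k:\nu(R)\to\nu_k(R)$ for the inclusion. For boxes $R'\subseteq R$, let $r_{R'}:R\to R'$ move each coordinate to the nearest point of the corresponding side of $R'$. A coordinate which is moved becomes irrational. So $r_{R'}$ retracts $\nu(R)$ onto $\nu(R')$, and $\nu_k(R)$ onto $\nu_k(R')$. If $R''\subseteq R'$ then $r_{R''}r_{R'}=r_{R''}$.

\begin{lemma}\label{retract}
We have $\dim\nu(R)\leq n$. Every $X$ as in the Main Theorem is homeomorphic to a retract of some $\nu(R)$.
\end{lemma}

\begin{proof}
The set of points of $\mathbb{R}^{2n+1}$ with at most $n$ rational coordinates has dimension $n$ and contains a copy of every separable metric space of dimension at most $n$ \cite[Chapter 1]{En}. So we may assume $X\subseteq\nu(R)$. The Kuratowski--Dugundji theorem \cite{Du} says that a map from a closed subset of a metric space of dimension at most $n$ to an $(n-1)$-connected, locally $(n-1)$-connected metric space extends over the whole domain. Apply it to the identity of $X$.
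\end{proof}

\begin{lemma}\label{grid}
The space $\nu_k(R)$ deformation retracts onto a finite complex $D_k(R)\subseteq\nu(R)$ of dimension at most $n$, which is homotopy equivalent to a finite wedge of $n$-spheres. Its cells have diameter at most $2/k!$, and the retraction $\sigma_k$ moves points by at most $3/k!$.
\end{lemma}

\begin{proof}
Choose an irrational point in each component of each set $[a_i,b_i]\setminus Q_k$. These points determine a cubical grid filling a product of intervals $R'\subseteq R$, possibly degenerate. Let $D_k(R)$ be its $n$-skeleton. This is $(n-1)$-connected, and each of its points has at least $n+1$ irrational coordinates.

First push each coordinate linearly into the corresponding side of $R'$; no point of $Q_k$ is crossed. Each cell of the grid has a unique centre, all of whose nonconstant coordinates lie in $Q_k$. The centre of a cell of dimension greater than $n$ is not in $\nu_k(R)$. Moving radially away from a centre does not change the set of coordinates lying in $Q_k$. So we may push radially to the boundary in the cells of dimension $2n+1,2n,\dots,n+1$, in that order.
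\end{proof}

\begin{lemma}\label{dugundji}
The space $\nu(R)$ is $(n-1)$-connected. Moreover, for every nonempty compact $Z\subseteq\nu(R)$ there is a map $\rho:\nu(R)\to\nu(R)$ which fixes $Z$ pointwise and has the following property. Suppose that $R'\subseteq R''\subseteq R$ are boxes, and that $R''$ contains all points of $R$ within $5d(x,Z)$ of $x$, for every $x\in R'$. Then $\rho$ maps $\nu(R')$ into $\nu(R'')$. For each compact $Y\subseteq\nu(R')\setminus Z$, the restriction $\rho:Y\to\nu(R'')$ factors through a finite polyhedron of dimension at most $n$.
\end{lemma}

\begin{proof}
We use Dugundji's extension formula. Let $M$ be a separable metric space of dimension at most $n$, let $Z\subseteq M$ be nonempty and closed, and let $g:Z\to\nu(R)$ be continuous. Choose a countable, locally finite open cover $\{U_i\}$ of $M\setminus Z$ such that each point lies in at most $n+1$ members, and each $U_i$ lies in a ball of radius $\delta_i/3$ about a point $x_i$, where $\delta_i=d(x_i,Z)>0$. Let $\{\phi_i\}$ be a subordinate partition of unity. Choose $z_i\in Z$ with $d(x_i,z_i)<2\delta_i$. Choose $y_i\in R$ within $\delta_i$ of $g(z_i)$, so that the coordinates of all the $y_i$ are algebraically independent over $\Q$. Extend $g$ by $x\mapsto\sum_i\phi_i(x)y_i$.

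The extension is continuous, because the $y_i$ with $x\in U_i$ tend to $g(z)$ as $x$ tends to $z\in Z$. A convex combination of at most $n+1$ of the $y_i$ lies in $\nu(R)$. Indeed, suppose it had rational coordinates $q_j$ for $n+1$ indices $j$. Then the corresponding vectors $(y_{i,j}-q_j)_j$ would be linearly dependent, contrary to algebraic independence.

Taking $M$ to be a ball of dimension at most $n$ and $Z$ its boundary proves the first assertion. Taking $M=\nu(R)$ and $g$ the inclusion defines $\rho$. In this case $x\in U_i$ implies $d(x,y_i)\leq\frac{10}3\delta_i\leq5d(x,Z)$. The required polyhedron is the nerve of the finitely many nonempty sets $U_i\cap Y$.
\end{proof}

\section{Recoverable maps}\label{recoverable}

We work in the homotopy category obtained by inverting weak equivalences, and write $\simeq$ for equality of morphisms there. A morphism whose domain has the homotopy type of a CW complex is an ordinary homotopy class of continuous maps. This applies to $\Omega\nu_k(R)$, by Lemma \ref{grid} and \cite{Mi}. Loop spaces of a simply connected space at different base points are canonically identified in this category, so we usually suppress base points. A map and the induced map on loop spaces get the same name. Maps into a loop space are multiplied and inverted pointwise.

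\begin{definition}
A \emph{tower under} $Y$ is a sequence of maps $p_k:Y\to Y_k$ such that each $p_k$ factors through $p_{k+1}$. A map $f:K\to Y$ is \emph{recoverable} if
$$f\simeq s\circ p_k\circ f$$
for some $k$ and some morphism $s:Y_k\to Y$. We call $Y$ \emph{$m$-recoverable} if all maps to $Y$ from finite CW complexes of dimension at most $m$ are recoverable.
\end{definition}

If $f$ can be recovered at stage $k$, it can be recovered at all later stages. The space $\nu(R)$ always carries the tower $\nu_k(R)$. Loop spaces, homotopy fibres and joins carry the towers obtained by performing the same construction at each stage.

We use three classical facts about a finite wedge $W$ of spheres of dimensions at least $2$; see \cite{W}. The ring $H_*(\Omega W)$ is the tensor algebra on the desuspension of $\tilde H_*(W)$ (Bott--Samelson). Whitehead products correspond in this ring to graded commutators, up to sign (Samelson). The space $\Sigma\Omega W$ is equivalent to a wedge of spheres (James).

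\begin{theorem}\label{consequences}
Let $X$ be simply connected, with a tower $p_k:X\to W_k$ in which each $W_k$ is homotopy equivalent to a finite wedge of $n$-spheres. Suppose that $\Omega X$ is $m$-recoverable for all $m$. Let $\HH=H_*(\Omega X)$, and let $\HH^+$ be its part of positive degree.
\begin{enumerate}
\item An element of $\pi_*(X)$, or of $H_*(\Omega X)$ with any coefficients, is zero if it is killed by every $p_k$.
\item The homology suspension $\HH^+/(\HH^+)^2\to\tilde H_{*+1}(X)$ is an isomorphism.
\item For $q>0$ the group $H_q(X)$ is torsion-free, and it vanishes unless $q=\ell(n-1)+1$ with $\ell\geq1$. The Hurewicz map $\pi_q(X)\to H_q(X)$ is onto.
\end{enumerate}
\end{theorem}

\begin{proof}
A homotopy or homology class $x$ of $\Omega X$ is carried by a finite complex, so $x=s_*p_{k*}x$ for some $k$ and $s$. This proves (1). Hence $\HH$ is torsion-free and concentrated in degrees divisible by $n-1$.

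Let $\F$ be a field. We claim that $\Tor_i^{\HH\otimes\F}(\F,\F)=0$ for $i\geq2$. The image of the homology of a finite complex is a finite-dimensional subcoalgebra of $\HH\otimes\F=H_*(\Omega X;\F)$. So this Hopf algebra is a directed union of finitely generated connected Hopf subalgebras $B$, and it suffices to prove the claim for each $B$.

Let $B_k$ be the image of $B$ in the tensor algebra $T(V)=H_*(\Omega W_k;\F)$. A connected graded Hopf algebra is a free module over any Hopf subalgebra \cite[Theorem 4.4]{MM}. Therefore
$$0\to T(V)\otimes V\to T(V)\to\F\to0$$
is a free resolution over $B_k$, and $\Tor_i^{B_k}(\F,\F)=0$ for $i\geq2$. Fix a degree $t$. The kernels of the maps $B\to B_k$ decrease, and by (1) their intersection is zero. Since $B$ is finite-dimensional in each degree, $B\to B_k$ is an isomorphism in degrees at most $t$ for large $k$. The bar complexes of $B$ and $B_k$ then agree in internal degree $t$. This proves the claim.

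The bar complex of $\HH$ consists of torsion-free groups, so the universal coefficient theorem applies to it. The claim for the fields $\F_p$ shows that $\Tor_i^{\HH}(\Z,\Z)$ is torsion-free for $i\geq1$. The claim for $\Q$ then shows that it vanishes for $i\geq2$.

Since $\HH$ is torsion-free, there is a bar spectral sequence
$$E^2_{i,t}=\Tor^{\HH}_{i,t}(\Z,\Z)\Longrightarrow H_{i+t}(X),$$
whose edge map on $\Tor_1^{\HH}(\Z,\Z)=\HH^+/(\HH^+)^2$ is the homology suspension (see \cite[Chapter 7]{Mc}). In positive total degree only the column $i=1$ is nonzero. This proves (2) and the first sentence of (3).

Finally, by (2) any class in $H_q(X)$ is the suspension of some $x=s_*p_{k*}x$. It therefore comes from $\Sigma\Omega W_k$, a wedge of spheres, and so it is spherical.
\end{proof}

\section{Some straightforward recoveries}\label{easy}

Our aim is now to verify the hypothesis of Theorem \ref{consequences} for $\nu(R)$. The first two lemmas supply the letters of the infinite word to be built in Section \ref{tree}.

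\begin{lemma}\label{polyhedral}
Let $R$ and $R'$ be boxes, let $Y\subseteq\nu(R)$ be compact, and let $\phi:Y\to\nu(R')$ factor through a finite polyhedron. Then for some $k$, the map $\phi$ is homotopic to the restriction of a map $\nu_k(R)\to\nu(R')$.
\end{lemma}

\begin{proof}
Finite polyhedra are absolute neighbourhood retracts, so $\phi$ extends over a neighbourhood $U$ of $Y$ in $R$. Take $k$ large. By Lemma \ref{grid}, $\sigma_k|_Y$ is homotopic in $U$ to the inclusion, and the union $D$ of the cells of $D_k(R)$ meeting $\sigma_k(Y)$ lies in $U$. Since $\nu(R')$ is $(n-1)$-connected, $\phi|_D$ extends over $D_k(R)$. Compose this extension with $\sigma_k$.
\end{proof}

\begin{definition}
A \emph{cut} of a box $R$ is a triple of boxes
$$A=\{x\in R:x_i\leq v\},\qquad B=\{x\in R:x_i\geq u\},\qquad C=A\cap B,$$
where $a_i<u<v<b_i$ are irrational. For $f:K\to\Omega\nu(R)$, with base point in $\nu(C)$, the \emph{error term} is
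$$c(f)=f\cdot(r_Bf)^{-1}\cdot r_Cf\cdot(r_Af)^{-1}.$$
\end{definition}

By definition,
\begin{equation}\label{split}
f\simeq c(f)\cdot r_Af\cdot(r_Cf)^{-1}\cdot r_Bf.
\end{equation}
Since $r_Ar_B=r_Br_A=r_C$, the maps $r_Ac(f)$, $r_Bc(f)$ and $r_Cc(f)$ are nullhomotopic in $\Omega\nu(A)$, $\Omega\nu(B)$ and $\Omega\nu(C)$ respectively. The next lemma provides the gain of one dimension on which the induction rests.

\begin{lemma}\label{error}
Let $A,B,C$ be a cut of $R$, and suppose that $\Omega\nu(A)$ and $\Omega\nu(B)$ are $m$-recoverable. Let $f:K\to\Omega\nu(R)$, where $K$ is a finite complex of dimension at most $m+1$. Then $c(f)\simeq s\circ p_k\circ f$ for some $k$ and some $s:\Omega\nu_k(R)\to\Omega\nu(R)$.
\end{lemma}

\begin{proof}
We use the following fact several times. If $F\to E\to E'$ is a fibre sequence and $\Omega E\to\Omega E'$ has a homotopy section, then multiplication gives a weak equivalence $\Omega F\times\Omega E'\to\Omega E$. In particular $\Omega F\to\Omega E$ has a left inverse.

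For $R'\in\{R,A,B,C\}$ let $F_{R'}$ be the homotopy fibre of the retraction $r_C:\nu(R')\to\nu(C)$. It is simply connected, and $\Omega F_{R'}\to\Omega\nu(R')$ has a left inverse. It follows that $\Omega F_A$ is $m$-recoverable: recover a given map in $\Omega\nu(A)$, and then apply the left inverse. The same holds for $\Omega F_B$.

The interiors of $F_A$ and $F_B$ cover $F_R$, and their intersection $F_C$ is contractible. Thus $F_R$ is the homotopy wedge of $F_A$ and $F_B$. Let $J$ be the homotopy fibre of $(r_A,r_B):F_R\to F_A\times F_B$. Ganea's theorem \cite{Ga} identifies it with a join:
\begin{equation}\label{join}
J\simeq\Omega F_A*\Omega F_B.
\end{equation}
We recall the reason, since we need naturality. Let $\Lambda_A\simeq\Omega F_A$ be the space of paths in $F_A$ from $F_C$ to the base point, and define $\Lambda_B$ likewise. The parts of $J$ lying over $F_A$, $F_C$ and $F_B$ project by weak equivalences to $\Lambda_B$, $\Lambda_A\times\Lambda_B$ and $\Lambda_A$. The space $J$ is the homotopy pushout of these parts, which gives \eqref{join}. All of this applies equally to $\nu_k$ and commutes with $p_k$. So \eqref{join} is an equivalence of towers. Write $J_k$ for the $k$th stage.

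We claim that $J$ is $(m+2)$-recoverable. Take CW models $L_A$ and $L_B$ of the connected spaces $\Omega F_A$ and $\Omega F_B$, each with one vertex. Then $J\simeq\Sigma(L_A\wedge L_B)$, and the $(m+2)$-skeleton of this complex involves only cells of $L_A$ and $L_B$ of dimension at most $m$. So a map to $J$ from a finite complex of dimension at most $m+2$ factors through $K_A*K_B$, for finite subcomplexes $K_A\subseteq L_A$ and $K_B\subseteq L_B$ of dimension at most $m$. Recover the two inclusions at a common stage, by $s_A$ and $s_B$. Then $s_A*s_B$ recovers the given map, proving the claim. As $J$ is simply connected, taking adjoints shows that $\Omega J$ is $(m+1)$-recoverable.

The map $\Omega F_R\to\Omega F_A\times\Omega F_B$ has the homotopy section $(a,b)\mapsto a\cdot b$. Hence the composite $i:\Omega J\to\Omega F_R\to\Omega\nu(R)$ has a left inverse. In the same way, each $i_k:\Omega J_k\to\Omega\nu_k(R)$ has a left inverse $\lambda_k$.

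Since $r_Cc(f)$ is nullhomotopic, $c(f)$ lifts to $\Omega F_R$. The images of this lift in $\Omega F_A$ and $\Omega F_B$ are nullhomotopic, because $r_Ac(f)$ and $r_Bc(f)$ are. So $c(f)\simeq i\tilde c$ for some $\tilde c:K\to\Omega J$. Write $\tilde c\simeq s'p_k\tilde c$. Then
$$c(f)\simeq is'p_k\tilde c\simeq is'\lambda_ki_kp_k\tilde c\simeq is'\lambda_k\,p_kc(f).$$
Finally $p_kc(f)=c_k\circ p_kf$, where $c_k$ is the self-map of $\Omega\nu_k(R)$ given by the formula defining $c$. Take $s=is'\lambda_kc_k$.
\end{proof}

Different letters will be recovered at different stages $k$, with no common bound. The following chain condition overcomes this.

\begin{lemma}\label{chain}
Let $K$ be a finite complex. Let $g_w:K\to\Omega W_w$, $w\in\T$, be any family of maps, where each $W_w$ is homotopy equivalent to a finite wedge of $n$-spheres. Then there are a finite set $\T_0\subseteq\T$ and maps $\theta_w:\prod_{v\in\T_0}\Omega W_v\to\Omega W_w$ such that
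$$g_w\simeq\theta_w\circ(g_v)_{v\in\T_0}\qquad\text{for all }w\in\T.$$
\end{lemma}

\begin{proof}
By Hilton's theorem \cite{Hi}, $\Omega W_w$ is weakly equivalent to a product of spaces $\Omega S^d$ with $d\geq2$. So $g_w$ is determined by its coordinates, which lie in the groups $[K,\Omega S^d]$. These groups are trivial for $d>\dim K+1$. Filtering $K$ by cells gives each of them a finite series whose factors are subquotients of homotopy groups of $S^d$. Those are finitely generated by Serre's theorem. Hence every subgroup of $[K,\Omega S^d]$ is finitely generated.

For each $d\leq\dim K+1$, consider the subgroup generated by all the coordinates of all the $g_w$ which lie in $[K,\Omega S^d]$. Finitely many of these coordinates generate it. Let $\T_0$ contain the indices $w$ from which they come, for all such $d$. Every coordinate of every $g_w$ is then a group word in coordinates of the $g_v$ with $v\in\T_0$. Use these words as the coordinates of $\theta_w$.
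\end{proof}

\section{Recovery of a tree-type concatenation}\label{tree}

This section is devoted to the following statement.

\begin{proposition}\label{main}
For every box $R$ and every $m$, the space $\Omega\nu(R)$ is $m$-recoverable.
\end{proposition}

We first explain how to multiply loops indexed by a tree. Let $\T$ be a tree with root $o$, in which each node has a finite, possibly empty, ordered list of children. Each child $v$ carries a sign $e_v=\pm1$. Write $|w|$ for the depth of $w$.

Let $Y=Y_o$ be a metric space with closed, path-connected subsets $Y_w$, $w\in\T$. Assume that
\begin{itemize}
\item $Y_v\subseteq Y_w$ whenever $v$ is a child of $w$;
\item the largest diameter of a $Y_w$ with $|w|=d$ tends to $0$ as $d\to\infty$;
\item every $Y_w$ meets a fixed compact set $Z\subseteq Y$.
\end{itemize}
Fix a base point in each $Y_w$. For each child $v$ of $w$, fix a path in $Y_w$ between the two base points, and use it to regard loops in $Y_v$ as loops in $Y_w$.

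\begin{lemma}\label{concatenation}
There is a continuous map $\Pi:\prod_{w\in\T}\Omega Y_w\to\Omega Y$ with the following properties.
\begin{enumerate}
\item Suppose that maps $f_w,g_w:K\to\Omega Y_w$ satisfy $f_w\simeq g_w\cdot\prod_vf_v^{e_v}$ in $\Omega Y_w$ for every $w$, where $v$ runs through the children of $w$. Then $f_o\simeq\Pi\circ(g_w)_{w\in\T}$.
\item If $Y$ is simply connected and $q\geq2$, the induced homomorphism $\Pi_*:\prod_w\pi_q(Y_w)\to\pi_q(Y)$ agrees on each factor, up to sign, with the map induced by inclusion.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose we are given loops $g_w$ for $|w|<d$ and $h_w$ for $|w|=d$. Put $G_w=h_w$ for $|w|=d$, and recursively $G_w=g_w\cdot\prod_vG_v^{e_v}$ for $|w|<d$, using fixed parametrizations. Let $\Pi_d(g,h)=G_o$. Each node $w$ with $|w|\leq d$ occupies an interval $I_w\subseteq[0,1]$, independent of $g$, $h$ and $d$, on which this loop stays in $Y_w$. Changing $h$, or increasing $d$, affects the loop only on the intervals $I_w$ with $|w|=d$.

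So the loops $\Pi_d(g,h)$ form a Cauchy sequence, uniformly in $g$ and in the choices of $h$. At a given parameter their values are either eventually constant, or lie in the sets $Y_w$ along an infinite branch. These sets have a common point in $Z$. Thus the limit $\Pi(g)$ is a loop in $Y$. It is independent of the choices of $h$ and continuous in $g$.

In (1), the given homotopies at depth $d$ join $\Pi_d(g,f)$ to $\Pi_{d+1}(g,f)$. The resulting homotopy is stationary outside the intervals $I_w$ with $|w|=d$, and it stays in $Y_w$ on $I_w$. Perform these homotopies in succession, as is done for $\E_n$ in \cite{EK2}. Their concatenation starts at $\Pi_0(g,f)=f_o$ and converges uniformly to $\Pi(g)$.

For (2), make all the loops except $g_w$ constant. Then $\Pi(g)$ consists of $g_w^{\pm1}$ with a fixed path on either side.
\end{proof}

\begin{construction}\label{subdivision}
Let $Z\subseteq\nu(R)$ be nonempty and compact, and take $\rho$ from Lemma \ref{dugundji}. We build a tree $\T$ of boxes $R_w$, starting from $R_o=R$. If $R_w$ misses $Z$, then $w$ is a leaf. Otherwise cut a longest side of $R_w$ at two irrational points of its middle third. The boxes $A,C,B$ of this cut, in that order and with signs $+,-,+$, are the children of $w$. Write $r_w$ for $r_{R_w}$.

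Let $\delta_d$ be the largest diameter of a box of depth $d$, and put $\delta_{-1}=\delta_0$. Then $\delta_d\to0$, and each point of a box of depth $d$ is within $\delta_{d-1}$ of $Z$. Choose rationals $\epsilon_d\geq5\delta_{d-1}$ decreasing to $0$. Let $R_w^+$ be the box of all points of $R$ within $\epsilon_{|w|}$ of $R_w$, and put $Y_w=\nu(R_w^+)$.

These sets satisfy the assumptions of Lemma \ref{concatenation}. By Lemma \ref{dugundji}, $\rho$ maps $\nu(R_w)$ into $Y_w$. If $w$ is a leaf, then on each compact subset of $\nu(R_w)$ this map factors through a finite polyhedron of dimension at most $n$.
\end{construction}

\begin{proof}[Proof of Proposition \ref{main}]
We use induction on $m$, for all boxes at once. The case $m=0$ holds because $\Omega\nu(R)$ is path-connected. Assume the statement for $m$, and let $f:K\to\Omega\nu(R)$ with $K$ finite of dimension at most $m+1$. Apply Construction \ref{subdivision} to the compact set $Z$ traced by the loops in $f(K)$. Note that $\rho f=f$.

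Put $f_w=r_wf:K\to\Omega\nu(R_w)$. Let $c_w$ be the error term $c(f_w)$ if $w$ has children, and let $c_w=f_w$ if $w$ is a leaf. By \eqref{split} we have $f_w\simeq c_w\cdot\prod_vf_v^{e_v}$ for every $w$. Applying $\rho$ turns this into a relation in $\Omega Y_w$. Lemma \ref{concatenation} now gives
\begin{equation}\label{word}
f=\rho f\simeq\Pi\circ(\rho c_w)_{w\in\T}.
\end{equation}

For each $w$ there are an integer $k_w$ and a map $s_w:\Omega\nu_{k_w}(R_w)\to\Omega Y_w$ such that
$$\rho c_w\simeq s_wg_w,\qquad\text{where }g_w=p_{k_w}f_w.$$
If $w$ is a leaf, this is Lemma \ref{polyhedral}, applied to the restriction of $\rho$ to the compact set traced by $f_w$. Otherwise it follows from Lemma \ref{error} and the induction hypothesis.

Apply Lemma \ref{chain} to the maps $g_w$ to obtain $\T_0$ and the $\theta_w$. Choose $k\geq k_v$ for all $v\in\T_0$. For such $v$, the retraction $r_v$ maps $\nu_k(R)$ into $\nu_{k_v}(R_v)$, and carries $p_kf$ to $g_v$. So there is a map $\kappa$ defined on $\Omega\nu_k(R)$ with $(g_v)_{v\in\T_0}\simeq\kappa p_kf$. Therefore
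$$\rho c_w\simeq s_w\theta_w\kappa\,p_kf\qquad\text{for every }w\in\T.$$
These homotopies are the coordinates of one homotopy in $\prod_w\Omega Y_w$. By \eqref{word}, the map $s=\Pi\circ(s_w\theta_w\kappa)_{w\in\T}$ recovers $f$.
\end{proof}

\section{Conclusion of the proof}\label{conclusion}

Let $X$ be as in the Main Theorem. By Lemma \ref{retract} we may assume that $X\subseteq\nu(R)$ and that there is a retraction $\tau:\nu(R)\to X$. Give $X$ the tower $\nu_k(R)$. A map from a finite complex to $\Omega X$ can be recovered in $\Omega\nu(R)$, and composing with $\tau$ recovers it in $\Omega X$. Thus \emph{Theorem \ref{consequences} applies to $X$}.

It remains to identify the nonzero homology groups. Apply Construction \ref{subdivision} with $Z=X$. Since $\tau$ is continuous and fixes the compact set $X$, the diameter of $\tau(Y_w)$ tends to $0$ as $|w|\to\infty$.

\begin{lemma}\label{small}
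Let $q\geq n$ and $d\in\omega$. The cokernel of the homomorphism
$$\bigoplus_{|w|=d}\pi_q(Y_w)\longrightarrow H_q(X)$$
induced by $\tau$ is zero if $q>n$, and is finitely generated if $q=n$.
\end{lemma}

\begin{proof}
For a cut $A,B,C$ of a box $R'$, the identity map of $H_q(\nu(R'))$ equals $r_{A*}-r_{C*}+r_{B*}$. Indeed, the Mayer--Vietoris boundary map vanishes because $\nu(C)$ is a retract, and the formula is clear for classes coming from $\nu(A)$ or from $\nu(B)$. Iterating, we find that each $b\in H_q(X)$ satisfies
$$b=\tau_*\rho_*b=\sum_w\pm\tau_*\rho_*r_{w*}b,$$
where $w$ runs over the nodes of depth $d$ and the leaves of smaller depth. Since $b$ is spherical, the terms of depth $d$ lie in the image in question. For a leaf $w$, the map $\rho r_w|_X$ factors through a finite polyhedron of dimension at most $n$. Its image in $H_q$ is zero for $q>n$ and finitely generated for $q=n$.
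\end{proof}

Recall that an abelian group $H$ is \emph{cotorsion} if $\operatorname{Ext}(\Q,H)=0$. By the usual presentation of $\Q$, this means that every system $x_d-(d+1)x_{d+1}=b_d$, $d\in\omega$, with $b_d\in H$, has a solution in $H$. The idea of solving such systems by infinite concatenation comes from work on first homology \cite{HH,CHKP}.

\begin{lemma}\label{cotorsion}
For $q>n$ the group $H_q(X)$ is cotorsion.
\end{lemma}

\begin{proof}
Let $h:\prod_w\pi_q(Y_w)\to H_q(X)$ be the composite of $\Pi_*$, $\tau_*$ and the Hurewicz map. By Lemmas \ref{concatenation} and \ref{small}, each $b_d$ equals $h(a_d)$ for some $a_d$ supported at depth $d$. The sum
$$y_d=a_d+(d+1)a_{d+1}+(d+1)(d+2)a_{d+2}+\cdots$$
makes sense in the product, and $x_d=h(y_d)$ solves the system.
\end{proof}

For the lower bounds we need a special case of Naslund's lemma on the partition rank of a diagonal tensor \cite{N}, which extends an argument of Tao. We include the proof.

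\begin{lemma}\label{rank}
Let $I$ be a finite set and $\F$ a field. Suppose that $x:I^\ell\to\F$ vanishes off the diagonal and is a sum of $t$ functions of the form $y(j_1,\dots,j_d)z(j_{d+1},\dots,j_\ell)$, where $0<d<\ell$ may vary from term to term. Then $x$ is nonzero at no more than $t$ points.
\end{lemma}

\begin{proof}
We use induction on $\ell$. If $\ell=1$ then $t=0$ and $x=0$. In general, shrink $I$ so that all diagonal values are nonzero. Suppose that $t_1$ of the terms have $d=1$. The vectors in $\F^I$ orthogonal to their factors $y$ form a subspace of dimension at least $|I|-t_1$. By row reduction, this subspace contains a vector $u$ with at least $|I|-t_1$ nonzero entries. The function $\sum_ju_jx(j,j_2,\dots,j_\ell)$ vanishes off the diagonal, is nonzero at $|I|-t_1$ or more points, and is a sum of $t-t_1$ products. Hence $|I|-t_1\leq t-t_1$.
\end{proof}

The classes in the next lemma are those of Barratt and Milnor.

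\begin{lemma}\label{large}
Let $\F$ be $\Q$ or $\F_p$, and suppose that $H_n(X)\otimes\F$ is infinite-dimensional. Let $q=\ell(n-1)+1$ with $\ell\geq2$. There is a homomorphism $e:\Z^\omega\to H_q(X)$ which vanishes on $\bigoplus_\omega\Z$, such that $e(a)$ is nonzero in $H_q(X)\otimes\F$ whenever infinitely many $a_j$ are nonzero in $\F$.
\end{lemma}

\begin{proof}
By Lemma \ref{small} there are arbitrarily small singular $n$-spheres which are nonzero in $H_n(X)\otimes\F$. As $X$ is compact and locally path-connected, we can find such spheres $v_0,v_1,\dots$ based at one point and shrinking to it. Each is nonzero in some $H_n(\nu_k(R);\F)$, by Theorem \ref{consequences}. On the other hand, in a fixed $\nu_k(R)$ all sufficiently small spheres at that point are nullhomotopic. So after passing to a subsequence, there are $k_0<k_1<\cdots$ such that $v_j$ is nonzero in $H_n(\nu_{k_j}(R);\F)$, while $v_i$ is nullhomotopic in $\nu_{k_j}(R)$ for $i>j$. It follows that $v_0,\dots,v_j$ are linearly independent in $H_n(\nu_{k_j}(R);\F)$.

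Form the Whitehead products
$$\beta_j=[\dots[[v_{j\ell},v_{j\ell+1}],v_{j\ell+2}],\dots,v_{j\ell+\ell-1}]\in\pi_q(X).$$
They shrink to the base point. So the infinite sum $\sum_ja_j\beta_j$ is defined and is additive in $a$; this is Lemma \ref{concatenation} with $\T$ a ray. Let $e(a)$ be its Hurewicz image. Finite sums of Whitehead products have zero Hurewicz image, so $e$ vanishes on $\bigoplus_\omega\Z$.

Suppose that $e(a)$ is zero in $H_q(X)\otimes\F$. By Theorem \ref{consequences}(2), the class $x\in\HH\otimes\F$ of the adjoint of $\sum_ja_j\beta_j$ is a sum of finitely many, say $t$, products of two homogeneous elements of positive degree. Fix $M\geq1$ and put $k=k_{M\ell-1}$. In $\nu_k(R)$ the infinite sum equals $\sum_{j<M}a_j\beta_j$, since each later term is nullhomotopic there, and so is a sufficiently small tail.

Extend $v_0,\dots,v_{M\ell-1}$ to a set of free generators of the tensor algebra $H_*(\Omega\nu_k(R);\F)$. For $j_1,\dots,j_\ell<M$, consider the coefficient of
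$$v_{j_1\ell}\,v_{j_2\ell+1}\cdots v_{j_\ell\ell+\ell-1}$$
in $p_{k*}x$. It is $\pm a_j$ if all the $j_i$ equal $j$, and is zero otherwise. By Lemma \ref{rank}, at most $t$ of $a_0,\dots,a_{M-1}$ are nonzero in $\F$. Since $M$ was arbitrary, only finitely many $a_j$ are nonzero in $\F$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
An element in the kernel of $\pi_m(X)\to\check\pi_m(X)$ is killed by every map to a polyhedron, and hence by every $p_k$. So (2) follows from Theorem \ref{consequences}(1). Statement (3) follows from Theorem \ref{consequences}(3) and Theorem \ref{wedges} in the Appendix.

We turn to (1). By (2) and the Hurewicz theorem, the map $H_n(X)\to\check H_n(X)$ to \v{C}ech homology is injective. Eda and Kawamura proved that it is surjective for every locally $(n-1)$-connected compact metric space \cite{EK3}. Since $X$ is an inverse limit of finite polyhedra of dimension at most $n$, we get
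$$H_n(X)\cong\operatorname{Hom}(\check H^n(X),\Z),$$
with $\check H^n(X)$ countable. The quotient of $\check H^n(X)$ by the common kernel of its homomorphisms to $\Z$ is a countable subgroup of a power of $\Z$, and so is free \cite{Fu}. Thus $H_n(X)$ is either $\Z^\omega$ or free of finite rank.

Suppose first that $H_n(X)\cong\Z^\omega$. By Theorem \ref{consequences} we need only identify $H=H_q(X)$ for $q=\ell(n-1)+1$ with $\ell\geq2$. This group is torsion-free and cotorsion. Such a group is algebraically compact, and it is determined by the rank of its maximal divisible subgroup together with the dimensions of the spaces $H/pH$ \cite[Chapters 6 and 9]{Fu}. The group $\PS$ is of this kind by Balcerzyk's theorem, and all its invariants equal $2^{\aleph_0}$.

Lemma \ref{large} with $\F=\Q$ embeds $\PS$ in $H$. With $\F=\F_p$ it embeds $\prod_\omega\F_p/\bigoplus_\omega\F_p$ in $H/pH$. Also $|H|\leq2^{\aleph_0}$, since $X$ has at most that many singular simplices. So all the invariants of $H$ equal $2^{\aleph_0}$, and $H\cong\PS$.

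Suppose now that $H_n(X)=\pi_n(X)$ has finite rank. By Theorem \ref{consequences}(1) it injects into the free abelian group $\pi_n(\nu_k(R))$ for some $k$. Hence all sufficiently small $n$-spheres in $X$ are nullhomotopic. Choose $d$ so large that $\tau$ kills $\pi_n(Y_w)$ whenever $|w|=d$. For such $w$, let $f:S^q\to Y_w$, and let $\sigma_j$ be the retraction of Lemma \ref{grid} for the box $R_w^+$. The map $\tau\sigma_jf$ is nullhomotopic, because $D_j(R_w^+)\subseteq Y_w$ is equivalent to a wedge of $n$-spheres. These maps converge uniformly to $\tau f$. So $\tau f$ is nullhomotopic in every $\nu_k(R)$, and therefore in $X$. By Lemma \ref{small}, $H_q(X)=0$ for $q>n$. By Whitehead's theorem, a basis of $\pi_n(X)$ defines a weak equivalence from a finite wedge of $n$-spheres to $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{earring}]
The embedding is part (2) of the Main Theorem. Let $\E^{(j)}\subseteq\E_n$ be the union of the spheres of index at least $j$, and let $t_j$ be the retraction onto it which collapses the other spheres. Elements $x_j\in\pi_m(\E^{(j)})$ have an infinite sum, whose image in \eqref{cech} is computed coordinatewise.

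(1) We use induction on $m$. Given $x\in\pi_m(\E_n)$, put $x_j=t_{j*}x-t_{j+1*}x$. Then $x=\sum_jx_j$, because the two sides agree in \eqref{cech}. The space $\E^{(j)}=S^n\vee\E^{(j+1)}$ is obtained from $\E^{(j+1)}$ by attaching a cell, and attaching a cell preserves weak equivalences. So $x_j$ comes from $S^n\vee W$, for some finite complex $W$ mapping to $\E^{(j+1)}$. By part (3) of the Main Theorem we may take $W$ to be a wedge of spheres.

By Hilton's theorem, $x_j$ is a finite sum of basic Whitehead products composed with maps between spheres. The terms not involving $\iota_j$ add up to $t_{j+1*}x_j=0$. The remaining terms involve only $\iota_j$ and spheres of $W$ of dimension less than $m$, to which the induction hypothesis applies.

(2) For $m<3n-2$, an element of \eqref{cech} has coordinates $\iota_i\circ\alpha_i$ and $[\iota_i,\iota_j]\circ\gamma_{ij}$, $i<j$. Write $\gamma_{ij}=\sum_sa_{ijs}\gamma_s$ in terms of finitely many generators of $\pi_m(S^{2n-1})$. These are suspensions by Freudenthal's theorem, so precomposition with them is additive. The given element is therefore the image of
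$$\sum_i\Big(\iota_i\circ\alpha_i+\sum_s\Big[\iota_i,\sum_{j>i}a_{ijs}\iota_j\Big]\circ\gamma_s\Big).$$

(3) The group $G$ is finite. By \eqref{cech} the torsion subgroup of $\pi_m(\E_n)$ is bounded, so it is a direct summand and a direct sum of cyclic groups of prime power order \cite{Fu}. If $x$ generates one of these, then $x=s_*p_{k*}x$ for suitable $k$ and $s$. So $\langle x\rangle$ is isomorphic to a summand of $\pi_m(\nu_k(R))$, and hence, by Hilton's theorem, to a summand of $G$.

Conversely, for each $\ell$ choose distinct basic products $\beta_{\ell,j}$ of weight $\ell$ supported in $\E^{(j)}$. Infinite sums of compositions with these products give a homomorphism $G^\omega\to\pi_m(\E_n)$, which is split on the torsion subgroup by the corresponding coordinates of \eqref{cech}. So each cyclic summand of $G$ of prime power order occurs exactly $2^{\aleph_0}$ times, as it does in $G^\omega$. Finally, $\pi_m(S^d)$ is finite unless $m=d$ or $m=2d-1$. When $d\equiv1\pmod{n-1}$, both cases force $m\equiv1\pmod{n-1}$.
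\end{proof}

The topologist's product is a proper subgroup of the inverse limit of the finite free products. We end by showing that the same happens in higher dimensions.

\begin{example}\label{notonto}
The element
$$\sum_{j\geq1}[[\iota_0,\iota_{2j-1}],\iota_{2j}]\in\check\pi_{3n-2}(\E_n)$$
does not come from $\pi_{3n-2}(\E_n)$. Suppose that it were the image of $x$. Let $u_j$ be the class of $\iota_j$ in $H_*(\Omega\E_n;\Q)$. As above, $x$ comes from $S^n\vee W$ for a wedge of spheres $W$ mapping to $\E^{(1)}$. So its class in loop space homology is a noncommutative polynomial in $u_0$ and elements of $H_*(\Omega\E^{(1)};\Q)$. The terms which begin with $u_0$ and contain it just once add up to $u_0y$, for some $y\in H_*(\Omega\E^{(1)};\Q)$.

Projection to the first $2k+1$ spheres sends $y$ to $\pm\sum_{j=1}^ku_{2j-1}u_{2j}$. The coproduct of this element has rank $2k$ in bidegree $(n-1,n-1)$. But it is the image of the coproduct of $y$, a single tensor of finite rank. For large $k$ this is impossible.
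\end{example}

\appendix
\section{Wedges of spheres}

The following fact about ordinary homotopy types was used for part (3) of the Main Theorem.

\begin{theorem}\label{wedges}
Let $Y$ be simply connected. Suppose that for all $q>0$ the group $H_q(Y)$ is torsion-free and the Hurewicz map $\pi_q(Y)\to H_q(Y)$ is onto. Then every map from a finite complex to $Y$ factors, up to homotopy, through a finite wedge of spheres of dimensions at least $2$.
\end{theorem}

\begin{proof}
Replace $Y$ by a CW complex with a homology decomposition $Y=\bigcup_qY_q$ \cite[Theorem 4H.3]{Ha}. Here $Y_1$ is a point, and $Y_q$ is obtained from $Y_{q-1}$ by attaching $q$-cells and then $(q+1)$-cells. The cellular chain complex of $(Y_q,Y_{q-1})$ is an inclusion $F_1\subseteq F_0$ of free abelian groups, with $F_0/F_1\cong H_q(Y,Y_{q-1})\cong H_q(Y)$. We prove the conclusion for the inclusion in $Y$ of each finite subcomplex $K\subseteq Y_q$, by induction on $q$.

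By the relative Hurewicz theorem and the hypothesis, $\pi_q(Y)\to\pi_q(Y,Y_{q-1})$ is onto. So the $q$-cells have nullhomotopic attaching maps, and we may suppose that they form $V=Y_{q-1}\vee\bigvee S^q$. We have $\pi_q(V)=\pi_q(Y_{q-1})\oplus F_0$. The attaching maps of the $(q+1)$-cells generate a subgroup $N$ which projects isomorphically onto $F_1$.

Choose a subcomplex $Y'\supseteq K$ which consists of $V'=Y_{q-1}\vee\bigvee_{i=1}^tS^q$ and finitely many of the $(q+1)$-cells. Let $F_0'\subseteq F_0$ be spanned by these $t$ spheres. Then $N'=N\cap\pi_q(V')$ projects isomorphically onto $F_1\cap F_0'$. This is a direct summand of $F_0'$, because $H_q(Y)$ is torsion-free. So attaching cells to $V'$ along a basis of $N'$ gives a complex $Y''$ which is equivalent to the wedge of $Y_{q-1}$ with finitely many $q$-spheres.

The inclusion $V'\to Y''$ extends over $Y'$, and the inclusion $V'\to Y$ extends over $Y''$. On each $(q+1)$-cell attached to $V'$, the composite $Y'\to Y''\to Y$ differs from the inclusion by an element of $\pi_{q+1}(Y)$. We correct this by adding to $Y''$ one $(q+1)$-sphere for each such cell. Thus $K\to Y$ factors through $Y_{q-1}\vee W$, where $W$ is a finite wedge of spheres. It therefore factors through $L\vee W$ for a finite subcomplex $L\subseteq Y_{q-1}$, and the induction hypothesis applies to $L$.
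\end{proof}

\end{document}
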